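\documentclass[]{article}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\title{Orbit spaces of toric nearly K\"ahler manifolds\\ by radial projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Dixon's theorem that the multi-moment maps embed the orbit space of a complete toric nearly K\"ahler manifold as a $3$-sphere in $\mathbb R^4$. A pointwise computation shows that their radial projection to the unit sphere is a local diffeomorphism at every free orbit, and a covering argument finishes the proof.
\end{abstract}

\section{Introduction}

An almost Hermitian manifold $(M,g,J)$ is called nearly K\"ahler when $(\nabla_XJ)Y$ is alternating in $X$ and $Y$. In this paper such manifolds are always connected, $6$-dimensional and not K\"ahler. They are Einstein with positive scalar curvature \cite{gray}, so by Myers' theorem \cite{myers} the complete ones are compact and have finite fundamental group.

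A nearly K\"ahler manifold is toric if a $3$-torus acts effectively on it by automorphisms. The basic example is the homogeneous $\mathbb S^3\times\mathbb S^3$, whose multi-moment map was described in \cite{dixonS3}. Moroianu and Nagy \cite{mn} reduced the local classification to an equation of Monge-Amp\`ere type, and Dixon \cite{dixon} then determined the orbit structure of the complete examples. Our purpose is to give a simpler proof of his result. We keep his notation, in which $\ker$ denotes the zero set of a map.

\begin{theorem}[{\cite[theorem 1.1]{dixon}}]\label{thmMain}
Suppose that $M$ is a complete toric nearly K\"ahler manifold, with torus $\mathbb T$, Lie algebra $\mathfrak t$ and multi-moment maps
$$(\mu,\varepsilon):M\to\Lambda^2\mathfrak t^*\oplus\Lambda^3\mathfrak t^*\cong\mathbb R^4.$$
\begin{enumerate}
\item The induced map $(\bar\mu,\bar\varepsilon):M/\mathbb T\to\mathbb R^4$ is injective, and both $M/\mathbb T$ and its image are homeomorphic to $\mathbb S^3$.
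\item Only finitely many orbits are not free, and these lie in $\ker\varepsilon$.
\item The set $\ker\mu$ consists of exactly two orbits, and both are Lagrangian.
\end{enumerate}
\end{theorem}

The proof in \cite{dixon} uses $\bar\mu$ as a coordinate system. It takes from the potential function of \cite{mn} that $\varepsilon^2$ decreases along rays, and lifts line segments to show that each component of $\{\bar\varepsilon\neq0\}$ is a graph over a star-shaped domain. Two such graphs must then be matched along $\ker\varepsilon$, which is exactly where the coordinates degenerate. The non-free orbits are handled by passing to the $G_2$ cone over $M$ and applying the structure theory of \cite{msG2}.

We work instead with the radial projection
$$f:=\frac{(\bar\mu,\bar\varepsilon)}{|(\bar\mu,\bar\varepsilon)|}:M/\mathbb T\to\mathbb S^3.$$
The main observation, lemma \ref{lemSpan}, is that $f$ is a local diffeomorphism at \emph{every} free orbit, whether or not $\varepsilon$ vanishes there. Since $\mathbb S^3$ stays simply connected when finitely many points are removed, $f$ is forced to be a homeomorphism. There is nothing to glue, and neither the potential nor the cone is needed. Besides the structure equations and the compactness of $M$, we use only textbook facts on compact group actions and covering spaces.

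Several ingredients come from earlier work. The formulae for $d\mu$ and $d\varepsilon$ are from \cite{mn}, and equation (\ref{eqnJV}) is a form of the radial monotonicity used in \cite{dixon}. Lemma \ref{lemStab} adapts the stabilizer arguments of \cite[\S2.2]{msG2} and \cite[\S3]{rs}. We prove all of these below. Normalizing a moment map to take values in a sphere is familiar from contact toric geometry \cite{lerman}, and a degree argument is used in \cite[\S5]{msG2} to pass from local to global injectivity of the multi-moment map of the Bryant-Salamon metric.

In the last section we also replace the Mayer-Vietoris case analysis in \cite{dixon} by one exact sequence, to obtain:

\begin{cor}[{\cite[corollary 1.2]{dixon}}]\label{corFour}
The number of non-free orbits in a complete toric nearly K\"ahler manifold is at least $4$.
\end{cor}

\section{Local theory}\label{secLocal}

In this section we fix conventions and differentiate the multi-moment maps. An $\mathrm{SU}(3)$ structure on a $6$-manifold consists of an almost Hermitian structure $(g,J)$, with $\omega=g(J\cdot,\cdot)$, and a complex $3$-form $\psi=\psi^++i\psi^-$ which on each tangent space equals $dz_1\wedge dz_2\wedge dz_3$ in suitable unitary coordinates. As in \cite{dixon,mn}, we use the standard description of nearly K\"ahler manifolds in these terms:

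\begin{defn}
A \emph{toric nearly K\"ahler manifold} is a connected $6$-manifold $M$ with an $\mathrm{SU}(3)$ structure satisfying
$$d\omega=3\psi^+,\qquad d\psi^-=-2\omega\wedge\omega,$$
together with an effective action of a $3$-torus $\mathbb T$ preserving this structure.
\end{defn}

We identify elements of $\mathfrak t$ with the vector fields they generate, and fix a basis $K_1,K_2,K_3$. The multi-moment maps \cite{msClosed} are the pullbacks $\mu$ and $\varepsilon$ of $\omega$ and $\psi^-$ to $\mathfrak t$. Their components are
$$\mu_j=\omega(K_k,K_l),\qquad \varepsilon=\psi^-(K_1,K_2,K_3),$$
where $(j,k,l)$ is a cyclic permutation of $(1,2,3)$. We write
$$F:=(\mu_1,\mu_2,\mu_3,\varepsilon):M\to\mathbb R^4,\qquad V:=\mu_1K_1+\mu_2K_2+\mu_3K_3.$$
Since $\mathbb T$ is abelian, the fields $K_j$ and the map $F$ are $\mathbb T$-invariant.

\begin{lemma}[{cf.\ \cite[lemmas 3.1 and 4.1]{mn}}]
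The following hold on all of $M$, for all $X,Y\in\mathfrak t$:
\begin{gather}
d\big(\omega(X,Y)\big)=3\psi^+(X,Y,\cdot),\label{eqnDmu}\\
\psi(K_1,K_2,K_3)=i\varepsilon,\label{eqnDet}\\
d\mu(JV)=-3\varepsilon\mu,\qquad d\varepsilon(JV)=4|V|^2.\label{eqnJV}
\end{gather}
\end{lemma}
\begin{proof}
By Cartan's formula, $d$ anticommutes on invariant forms with contraction by an element of $\mathfrak t$. Applying this twice to $\omega$ gives (\ref{eqnDmu}). In particular $3\psi^+(K_1,K_2,K_3)=d\mu_3(K_3)=0$, which is (\ref{eqnDet}). As $\psi$ is complex trilinear,
$$d\mu_j(JV)=3\operatorname{Re}\big(i\psi(K_k,K_l,V)\big)=3\operatorname{Re}(i\cdot i\varepsilon\mu_j)=-3\varepsilon\mu_j.$$
Finally, three contractions of $\psi^-$ give
$$d\varepsilon=-d\psi^-(K_1,K_2,K_3,\cdot)=2(\omega\wedge\omega)(K_1,K_2,K_3,\cdot)=4\omega(V,\cdot),$$
and $\omega(V,JV)=|V|^2$.
\end{proof}

Let $M^*\subseteq M$ be the union of the free orbits. We now show that $F|_{M^*}$ is transverse to the rays from the origin:

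\begin{lemma}\label{lemSpan}
If $p\in M^*$, then $F(p)\neq0$ and $dF(T_pM)+\mathbb RF(p)=\mathbb R^4$.
\end{lemma}
\begin{proof}
We work at $p$, where $K_1,K_2,K_3$ are independent over $\mathbb R$. We will twice use that $\mathbb R$-independent vectors on whose span $\omega$ vanishes are $\mathbb C$-independent. This holds because their Hermitian Gram matrix equals their real Gram matrix.

If $\mu=0$, then the $K_j$ are therefore a complex basis of $T_pM$, so $\varepsilon\neq0$ by (\ref{eqnDet}). If $\mu\neq0$, then $V\neq0$. In both cases $F(p)\neq0$ and $3\varepsilon^2+4|V|^2>0$.

Let $\lambda$ be a linear functional on $\mathbb R^4$ which annihilates $F(p)$ and $dF(T_pM)$. We must show that $\lambda=0$. Every element of $\Lambda^2\mathfrak t$ is decomposable, so we can write $\lambda=(X\wedge Y,b)$ with $X,Y\in\mathfrak t$ and $b\in\mathbb R$. Then
$$h:=\lambda\circ F=\omega(X,Y)+b\varepsilon$$
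satisfies $h=0$ and $dh=0$ at $p$. By (\ref{eqnJV}),
$$0=dh(JV)+3\varepsilon h=b\,\big(4|V|^2+3\varepsilon^2\big),$$
so $b=0$. Now $h=0$ says that $\omega(X,Y)=0$. By (\ref{eqnDmu}), $dh=0$ says that the complex linear form $\psi(X,Y,\cdot)$ has zero real part. This form is then zero, so $X$ and $Y$ are $\mathbb C$-dependent at $p$. As $\omega(X,Y)=0$, they are $\mathbb R$-dependent at $p$, and hence in $\mathfrak t$. Thus $X\wedge Y=0$.
\end{proof}

\section{Non-free orbits}

The remaining orbits are controlled by the linear algebra of $\mathrm{SU}(3)$. We use the slice theorem \cite[chapter VI]{bredon}: if $p$ has stabilizer $H$ and its orbit has normal space $N$ at $p$, then a neighbourhood of the orbit is equivariantly diffeomorphic to $\mathbb T\times_HN$, with the orbit as zero section. In particular, $M^*$ is open and is a principal $\mathbb T$ bundle over the $3$-manifold $M^*/\mathbb T$.

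\begin{lemma}\label{lemStab}
If $p\notin M^*$, then the tangent space $\mathfrak t_p$ to its orbit is a complex line, and all other orbits in a neighbourhood of $\mathbb Tp$ are free.
\end{lemma}
\begin{proof}
Let $H\neq1$ be the stabilizer of $p$. An isometry of $M$ fixing $p$ is determined by its differential at $p$, so $H$ embeds in $\mathrm{SU}(T_pM)\cong\mathrm{SU}(3)$. This group contains no $3$-torus, so $\mathfrak t_p$ contains some $v\neq0$. Since $\mathbb T$ is abelian, $H$ fixes every vector in $\mathfrak t_p$. It therefore fixes every vector in $L:=\mathbb Cv$, so $H\leq\mathrm{SU}(L^\perp)\cong\mathrm{SU}(2)$.

Now $\mathrm{SU}(2)$ acts freely on $\mathbb C^2\backslash\{0\}$, so $H$ acts freely on $T_pM\backslash L$. As $H\neq1$, this gives $\mathfrak t_p\subseteq L$. A closed abelian subgroup of $\mathrm{SU}(2)$ has dimension at most $1$, so $\dim\mathfrak t_p=3-\dim H\geq2$ and $\mathfrak t_p=L$. Thus $N=L^\perp$, and $\mathbb T$ acts freely on $\mathbb T\times_HN$ away from the zero section.
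\end{proof}

\begin{cor}\label{corFinite}
Each non-free orbit is a $2$-torus on which $\varepsilon=0$ and $\mu\neq0$. If $M$ is complete, there are finitely many of them.
\end{cor}
\begin{proof}
The restriction of $\psi^-$ to a complex line vanishes, while that of $\omega$ does not. The non-free orbits form a closed discrete subset of $M/\mathbb T$, which is compact when $M$ is complete.
\end{proof}

\section{Global properties}

From now on $M$ is complete, so that $Q:=M/\mathbb T$ is a compact Hausdorff space. By lemma \ref{lemSpan} and corollary \ref{corFinite}, $F$ has no zeros, so $F/|F|$ induces a continuous map $f:Q\to\mathbb S^3$.

Recall that removing a closed submanifold of codimension at least $3$ from a connected manifold leaves a dense connected subset with the same fundamental group. Recall also that a proper local homeomorphism between connected manifolds is a covering map.

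\begin{theorem}\label{thmRadial}
The map $f:Q\to\mathbb S^3$ is a homeomorphism.
\end{theorem}
\begin{proof}
Let $S\subset Q$ be the finite set of non-free orbits. These orbits have codimension $4$ in $M$, so the $3$-manifold $Q\backslash S=M^*/\mathbb T$ is connected and dense in $Q$. The differential of $x\mapsto x/|x|$ at $x$ has kernel $\mathbb Rx$, so lemma \ref{lemSpan} says that $F/|F|:M^*\to\mathbb S^3$ is a submersion. Hence $f$ is a local diffeomorphism on $Q\backslash S$.

Let $Z:=f(S)$ and $Q':=Q\backslash f^{-1}(Z)$. Then $Q'$ is the complement of a closed discrete subset of $Q\backslash S$, so it is also connected and dense in $Q$. The restriction
$$f:Q'\to\mathbb S^3\backslash Z$$
is a local homeomorphism, and it is proper because $Q$ is compact. It is therefore a connected covering of a simply connected space, and so a homeomorphism.

Now take any $z\in\mathbb S^3$. Let $B_n\subset\mathbb S^3$ be the open ball of radius $1/n$ about $z$, and let $U_n:=f^{-1}(B_n)$. The subset $U_n\cap Q'\cong B_n\backslash Z$ is non-empty, connected and dense in $U_n$. Thus
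$$f^{-1}(z)=\bigcap_{n\geq1}\overline{U_n}$$
is a decreasing intersection of non-empty compact connected sets, so it is non-empty and connected. Either it lies in the finite set $S$, or it contains a point of $Q\backslash S$, which is then isolated in it. In both cases it is a single point. So $f$ is a continuous bijection between compact Hausdorff spaces, and hence a homeomorphism.
\end{proof}

The main theorem can be read off from this:

\begin{proof}[Proof of theorem \ref{thmMain}]
By theorem \ref{thmRadial}, $M/\mathbb T\cong\mathbb S^3$. Since $f$ factors through $(\bar\mu,\bar\varepsilon)$, the latter is injective, and by compactness it is a homeomorphism onto its image. This proves the first claim, and the second is corollary \ref{corFinite}.

The orbits in $\ker\mu$ are the preimages under $f$ of the poles $(0,0,0,\pm1)$, so there are exactly two. On them $\varepsilon\neq0$, so they are free and hence $3$-dimensional. The equation $\mu=0$ says that $\omega$ restricts to zero on them, so they are Lagrangian.
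\end{proof}

Theorem \ref{thmRadial} says that each ray from the origin meets $F(M)$ exactly once. So we also recover the fact, proved in \cite[\S4]{dixon}, that $F(M)$ bounds a region which is star-shaped about the origin.

\section{Some topology}

We finish by counting the non-free orbits. As in \cite{dixon}, the constraint comes from the finiteness of $\pi_1(M)$.

\begin{proof}[Proof of corollary \ref{corFour}]
Suppose that there are $k$ non-free orbits. By theorem \ref{thmRadial}, $M^*$ is a principal $\mathbb T$ bundle over $\mathbb S^3\backslash Z$, where $Z$ has $k$ points. This gives an exact sequence
$$\pi_2(\mathbb S^3\backslash Z)\to\pi_1(\mathbb T)\cong\mathbb Z^3\to\pi_1(M^*).$$
Since $M\backslash M^*$ has codimension $4$, the group $\pi_1(M^*)\cong\pi_1(M)$ is finite. Hence $\pi_2(\mathbb S^3\backslash Z)$ has rank at least $3$. By the Hurewicz theorem this group is $H_2(\mathbb S^3\backslash Z)$, which has rank $\max(k-1,0)$. Thus $k\geq4$.
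\end{proof}

\end{document}
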